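\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title{All KP integrability comes from $x-y$ swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

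\begin{document}

\begin{abstract}
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin proved that the $x-y$ swap relation preserves KP integrability. We strengthen this to a characterization. On any spectral curve, a system of differentials with a genus expansion is KP integrable if and only if, to every order in $\hbar$ and up to one-point differentials, it is obtained from a trivial system by finitely many swaps. In the same sense, a sum over hypergraphs with arbitrary vertex weights preserves KP integrability if and only if it is a limit of compositions of swaps. Locally, the number of swaps needed to reach the order $\hbar^N$ is $(N+3)^2/8+O(1)$; we determine it up to an additive error of~$3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Formulations and results}

\section{Pre-introduction}

The $x-y$ swap relation \cite{BCGLS,Hock,Univ} turns one system of meromorphic differentials $\{\omega^{(g)}_n\}$ on a curve into another. By the main theorem of \cite{KPxy}, it preserves KP integrability. Hence every system that can be reached from a trivial one by a sequence of swaps is KP integrable. One swap is enough for the examples of \cite{KPxy}. Symplectic duality is a composition of swaps \cite{Sympl}, and Chidambaram and Hock \cite{CH} recently reached the Bouchard--Eynard differentials of all admissible $(r,s)$ curves by longer sequences. Further KP integrable systems were obtained by deformation and by convolution \cite{Rational,Degen,Blob}.

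All these results give sufficient conditions. The necessary condition found in \cite{KPxy} concerns the single differential $\omega^{(0)}_2$. In this paper we show that $x-y$ swaps and KP integrability determine each other. There are three main results.
\begin{itemize}
\item Every KP integrable system is a limit of iterated swaps of a trivial system, up to its one-point differentials (Theorem~\ref{thm:orbit}). This gives a closed formula for all such systems (Theorem~\ref{thm:orbit-explicit}).
\item The only relations of the same shape as the swap that preserve KP integrability are the limits of compositions of swaps, again up to one-point differentials. Two test systems suffice to recognize them (Theorem~\ref{thm:symmetry}).
\item To reproduce locally the $d_N$ differentials with $0<2g-2+n\le N$, one needs $d_N/2$ swaps in general, and $d_N/2+3$ swaps always suffice (Theorem~\ref{thm:count}).
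\end{itemize}

We rely on the theorems of \cite{KPxy}, which are recalled where they are needed. Several other ideas also have earlier sources. Formal solutions of the $\hbar$-KP hierarchy were described through quantized canonical transformations by Takasaki and Takebe \cite{TT95,TT09}, and parametrized by functions of one variable by Natanzon and Zabrodin \cite{NZ}. These are the closest formal counterparts of Theorem~\ref{thm:orbit-explicit}; they involve neither swaps nor global meromorphic differentials. The transformations $R_P$ below integrate symmetries of the familiar $W_{1+\infty}$ type, cf.~\cite{Rational,Blob}, so it is expected that they preserve integrability; our point is the converse. Approximation by commutators of elementary transformations follows the scheme of Anick \cite{Anick} and Anders\'en--Lempert \cite{AL}. The lower bound on the number of swaps is a count of derivatives in the manner of Ostrowski \cite{Ost}.

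\subsection{Notation}
Throughout, $\Sigma$ is a connected Riemann surface, not necessarily compact, and $\cM$ is its field of meromorphic functions. We fix an arbitrary non-constant $z\in\cM$ and write $\partial=d/dz$ and $f'=\partial f$. Points of $\Sigma$ are denoted by $w_i,\bar w_i$, and $z_i=z(w_i)$, $\bar z_i=z(\bar w_i)$. We put
\[
B_z=\frac{dz_1dz_2}{(z_1-z_2)^2},\qquad \kappa=\frac1{z-\bar z},\qquad \cS(u)=\frac{e^{u/2}-e^{-u/2}}{u}.
\]
A $1$-form is \emph{exact} if it is the differential of an element of $\cM$.

\subsection{Organization of the paper}
Section~\ref{sec:intro1} states the main theorems. Section~\ref{sec:intro2} reduces the first two of them to explicit statements about a group of differential operators. Section~\ref{sec:operator} shows that swaps generate a dense subgroup of this group. Sections~\ref{sec:fay}, \ref{sec:rigidity}, and~\ref{sec:count} complete the proofs of the three main theorems, in this order.

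\section{Introduction, part 1: the main results}\label{sec:intro1}

\subsection{Systems of differentials and KP integrability}
A \emph{system} $\omega$ is a collection of symmetric meromorphic $n$-differentials $\omega^{(g)}_n$ on $\Sigma^n$, for $g\ge0$, $n\ge1$, $(g,n)\ne(0,1)$, that has a \emph{regular point}. This is a point $o\in\Sigma$ such that all $\omega^{(g)}_n-\delta_{(g,n),(0,2)}B_t$ are holomorphic at $(o,\dots,o)$, where $t$ is a local coordinate centered at $o$. All but countably many points are then regular. We write $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$ and define the potential $F$ by
\begin{equation}\label{eq:potential}
\omega_n-\delta_{n,2}B_t=d_1\cdots d_n\sum_{k_i\ge1}F_{k_1,\dots,k_n}\prod_{i=1}^n t_i^{k_i},
\qquad
F=\sum_{n\ge1}\frac1{n!}\sum_{k_i\ge1}F_{k_1,\dots,k_n}\prod_{i=1}^n p_{k_i}.
\end{equation}
The system is \emph{KP integrable} if $e^F$ is a KP tau function in the times $p_k/k$. This property is independent of $o$ and $t$ \cite[Theorem~2.3]{KPxy}. It is also independent of $\omega_1$, since the linear terms of $F$ do not affect the Hirota equations. It implies that $\omega^{(0)}_2=B_\zeta$ for a non-constant $\zeta\in\cM$ \cite[Proposition~3.6]{KPxy}. The \emph{trivial system} $T_\zeta$ has $\omega^{(0)}_2=B_\zeta$ and no other non-zero differentials. It is KP integrable.

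\begin{lemma}\label{lem:closed}
Let $\omega$ be a collection of symmetric meromorphic differentials indexed as above. Assume that for every $N$ some KP integrable system has the same $\omega^{(g)}_n$ for $n\ge2$, $2g-2+n\le N$. Then $\omega$ is a KP integrable system.
\end{lemma}

\begin{proof}
Take a point that is regular for all approximating systems and is not a pole of any $\omega^{(g)}_1$. It is regular for $\omega$, and the Hirota equations for $e^F$ hold modulo every power of $\hbar$.
\end{proof}

\subsection{Local relations and the \texorpdfstring{$x-y$}{x-y} swap}
The swap is a sum over hypergraphs with particular weights at the vertices. We first allow these weights to be arbitrary.

\begin{definition}\label{def:local}
A \emph{local relation} $V$ is a sequence of series
\begin{equation}\label{eq:weights}
V_m=\sum_{h\ge0}\hbar^{2h-1+m}V^{(h)}_m,\quad m\ge0,\qquad V^{(0)}_0=0,
\end{equation}
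where $V^{(h)}_m$ is a symmetric $m$-linear differential operator with meromorphic coefficients that takes $1$-forms $\eta_1,\dots,\eta_m$ to a $1$-form. It acts on a system by
\begin{equation}\label{eq:graphsum}
(V\omega)_n(w_1,\dots,w_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}\Bigl(\prod_{i=1}^nV_{m_i}\big|_{w_i}\Bigr)\prod_{e\in E(\Gamma)}\omega_{e}.
\end{equation}
Here $\Gamma$ runs over connected hypergraphs with $n$ labeled vertices, and each leg of each multiedge carries its own variable. A multiedge $e$ with $|e|\ge1$ legs contributes $\omega_e=\omega_{|e|}$, except that a \emph{loop} (two legs, both at one vertex) contributes $\omega_2-B_z$. The operator $V_{m_i}$ acts on the variables of the $m_i$ legs at the vertex $i$ and is evaluated at $w_i$.
\end{definition}

By Euler's formula, $(V\omega)_n$ is again a series in $\hbar^{2g-2+n}$ with $g\ge0$ and $(g,n)\neq(0,1)$, and each coefficient is a finite sum. In general it has poles on the diagonals, so $V\omega$ need not be a system. The weight $V_0$ affects only $(V\omega)_1$. The class of local relations is independent of $z$, because a change of $z$ adds to each loop a term without a pole on the diagonal, which can be absorbed into the weights.

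Let $dx,dy$ be non-zero meromorphic $1$-forms. The \emph{$x-y$ swap} $S_{x,y}$ of \cite[Equation~(2.8)]{KPxy} is the local relation with loops $\omega_2-B_x$ and weights
\begin{equation}\label{eq:swap}
V_m(\eta_1,\dots,\eta_m)=-dy\sum_{r\ge0}\partial_y^r[u^r]\,\frac{dx}{dy}\,\frac{e^{-u(\cS(u\hbar\partial_x)-1)y}}{u\hbar}\prod_{j=1}^mu\hbar\,\cS(u\hbar\partial_x)\frac{\eta_j}{dx}.
\end{equation}
It takes systems to systems \cite[Proposition~4.6]{Univ} and preserves $\omega^{(0)}_2$. The terms with $r\ge1$ are exact, so
\begin{equation}\label{eq:exact}
(S_{x,y}\omega)_1=-\omega_1+\text{(exact forms)}.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.8]{KPxy}}]\label{thm:source}
A system $\omega$ is KP integrable if and only if $S_{x,y}\omega$ is.
\end{theorem}

In \cite{KPxy} the functions $x,y$ are themselves meromorphic. The statements that we quote can be checked on a disc, so they hold for any $dx,dy$, as in \cite[Section~3]{Sympl}.

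\subsection{Two converse theorems}
Theorem~\ref{thm:source} says that the KP integrable systems form a union of orbits of the group generated by swaps. In fact, for given $\omega^{(0)}_2$ and up to $\omega_1$, they form the closure of one orbit.

\begin{theorem}\label{thm:orbit}
A system $\omega$ is KP integrable if and only if there is a trivial system $T$ with the following property: for every $N$ there is a finite composition of swaps $S=S_{x_1,y_1}\circ\dots\circ S_{x_L,y_L}$ such that
\[
\omega^{(g)}_n=(ST)^{(g)}_n\qquad\text{for } n\ge2,\quad 2g-2+n\le N.
\]
In this case one can include $n=1$ if and only if all $\omega^{(g)}_1$ are exact. If $\Sigma$ is compact, all $x_j,y_j$ can be taken to be meromorphic functions.
\end{theorem}

KP integrability in turn singles out the swaps among all local relations. Put
\begin{equation}\label{eq:tests}
\zeta^{\rm I}=z^2,\qquad \zeta^{\rm II}=\frac{(z^2-z+1)^3}{z^2(z-1)^2}.
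\end{equation}

\begin{theorem}\label{thm:symmetry}
For a local relation $V$ the following are equivalent.
\begin{enumerate}
\item $V$ takes every KP integrable system to a KP integrable system.
\item $VT_{\zeta^{\rm I}}$ and $VT_{\zeta^{\rm II}}$ are KP integrable systems.
\item For every $N$ there is a finite composition of swaps $S$ such that $(V\omega)_n\equiv(S\omega)_n$ modulo $\hbar^{N+1}$ for all systems $\omega$ and all $n\ge2$.
\end{enumerate}
\end{theorem}

Both theorems are deduced from their explicit versions in Section~\ref{sec:explicit}.

\subsection{The number of swaps}
For $N\ge1$, the number of pairs $(g,n)$ with $0<2g-2+n\le N$ is
\[
d_N=\bigl\lfloor (N+3)^2/4\bigr\rfloor-2.
\]
Let $s(N)$ be the least $L$ with the following property. For every KP integrable system $\omega$, every non-empty open subset of $\Sigma$ contains a disc on which $\omega$ agrees modulo $\hbar^{N+1}$ with the image of a trivial system under at most $L$ swaps, with $x_j,y_j$ holomorphic on that disc.

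\begin{theorem}\label{thm:count}
For every $N\ge1$ we have
\[
\frac{d_N}2\le s(N)\le\frac{d_N}2+3.
\]
Moreover, there is a KP integrable system that is not the image of a trivial system under finitely many swaps on any disc, even if $\omega_1$ is disregarded.
\end{theorem}

This is proved in Section~\ref{sec:count}. Thus the limit in Theorem~\ref{thm:orbit} cannot be avoided, and each swap, with its two free functions, accounts for two differentials.

\begin{remark}
The upper bound is local. For globally meromorphic $dx_j,dy_j$ the lower bound still applies and Theorem~\ref{thm:orbit} gives finiteness, but we do not determine the optimal number.
\end{remark}

\section{Introduction, part 2: the group generated by the swaps}\label{sec:intro2}

\subsection{A group of differential operators}
Let $*$ be the anti-automorphism of $\cM[\partial]$ with $f^*=f$ and $\partial^*=-\partial$. The operators
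\[
W_r(f)=2^{-r}\sum_{l=0}^r\binom rl\,\partial^l\circ f\circ\partial^{r-l}=f\partial^r+\tfrac r2f'\partial^{r-1}+\cdots
\]
satisfy $W_r(f)^*=(-1)^rW_r(f)$. For $k\ge1$ put
\[
\fg_k=\{D\in\cM[\partial]:\ \ord D\le k+1,\ D^*=(-1)^{k+1}D\}=\bigoplus_{2g-2+n=k}W_{n-1}(\cM).
\]
Since $[\fg_k,\fg_l]\subset\fg_{k+l}$, the series
\begin{equation}\label{eq:P}
P(\hbar)=\exp\sum_{2g-2+n>0}\hbar^{2g-2+n}W_{n-1}(f_{g,n}),\qquad f_{g,n}\in\cM,
\end{equation}
form a group $G$. We call the $f_{g,n}$ the \emph{coordinates} of $P$. Note that $P(\hbar)P(-\hbar)^*=1$. For $P\in G$ define
\begin{equation}\label{eq:VP}
V^P_m(\eta_1,\dots,\eta_m)=dz\,\Bigl[P(\hbar)_wP(-\hbar)_{\bar w}\Bigl(\kappa\prod_{j=1}^m\int_{\bar w}^w\eta_j\Bigr)-\delta_{m,0}\,\kappa\Bigr]_{\bar w=w},
\end{equation}
where a subscript shows the variable in which an operator acts.

\begin{lemma}\label{lem:RP}
The weights \eqref{eq:VP} form a local relation, which we denote by $R_P$.
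\end{lemma}

\subsection{The operator of a swap}
Put $\Phi(w,\chi)=\int_w^\chi(y-y(w))\,dx$ and
\begin{equation}\label{eq:Pxy}
(P_{x,y}f)(w)=\frac1{\sqrt{2\pi\hbar}}\int\sqrt{y'(w)\,x'(\chi)}\;e^{-\Phi(w,\chi)/\hbar}f(\chi)\,dz(\chi).
\end{equation}
This is a formal Gaussian integral at $\chi=w$ in the sense of \cite[Section~6]{KPxy}, with the branch fixed by $P_{x,y}=1+O(\hbar)$. By \cite[Proposition~3.9]{KPxy},
\begin{equation}\label{eq:inverse}
P_{x,y}^{-1}=P_{y,-x}.
\end{equation}

Let $\Omega_n[\omega](w_1,\dots,w_n;\bar w_1,\dots,\bar w_n)$ be the sum \eqref{eq:graphsum} with the weight $(z_i-\bar z_i)^{-1}\prod_j\int_{\bar w_i}^{w_i}\eta_j$ at the vertex $i$. We view it as a series in $\hbar$ and in the differences $z_i-\bar z_i$. Then
\begin{equation}\label{eq:restrict}
(R_P\omega)_n=\prod_{i=1}^ndz_i\;\Bigl[\prod_{i=1}^nP(\hbar)_{w_i}P(-\hbar)_{\bar w_i}\,\Omega_n[\omega]-\delta_{n,1}\kappa\Bigr]_{\bar w_i=w_i},
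\end{equation}
and $P=1$ gives back $\omega_n$. The expression $\Omega_n\prod_i\sqrt{dz_id\bar z_i}$ is independent of $z$, and for $n=1$ it is the Baker--Akhiezer kernel \cite[Section~3.2]{KPxy}.

Define an involution of systems by $(\iota\omega)_n=(-1)^n\omega_n$. It acts by $\Omega_n[\iota\omega](w;\bar w)=(-1)^n\Omega_n[\omega](\bar w;w)$. Theorem~4.3 of \cite{KPxy} expresses $\Omega_n[S_{x,y}\omega]$ as a $2n$-fold Gaussian integral of $\Omega_n[\omega]$. With half-differentials trivialized by $\sqrt{dz}$, it states that for every system
\begin{equation}\label{eq:source-Omega}
\Omega_n[\iota S_{x,y}\omega]=\prod_{i=1}^nP_{x,y}(\hbar)_{w_i}P_{x,y}(-\hbar)_{\bar w_i}\;\Omega_n[\omega].
\end{equation}

\begin{proposition}\label{prop:dense}
All $P_{x,y}$ belong to $G$. Modulo any power of $\hbar$, every element of $G$ is a product of an even number of them. If $\Sigma$ is compact, meromorphic functions $x,y$ suffice for this.
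\end{proposition}

Lemma~\ref{lem:RP} and Proposition~\ref{prop:dense} are proved in Section~\ref{sec:operator}.

The substitution $y\to-y$ multiplies the weight \eqref{eq:swap} by $(-1)^{m-1}$, so $\iota S_{x,y}=S_{x,-y}\iota$. Iterating \eqref{eq:source-Omega} and using \eqref{eq:restrict}, we get the following equality of maps on systems:
\begin{equation}\label{eq:word}
R_{P_{x_1,y_1}\cdots P_{x_L,y_L}}=(\iota S_{x_1,y_1})\cdots(\iota S_{x_L,y_L})=S_{x_1,-y_1}S_{x_2,y_2}\cdots S_{x_L,(-1)^Ly_L}\,\iota^L.
\end{equation}

\begin{corollary}\label{cor:RP}
Let $P\in G$. Modulo any power of $\hbar$, both $R_P$ and $\iota R_P$ are finite compositions of swaps. They take systems to systems and preserve KP integrability, $\omega^{(0)}_2$, and the exactness of $\omega_1$. Moreover, $\Omega_n[R_P\omega]=\prod_iP(\hbar)_{w_i}P(-\hbar)_{\bar w_i}\Omega_n[\omega]$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:dense}, applied to $P$ and to $P_{z,z}^{-1}P$, approximates $P$ by words of even and of odd length. The first claim then follows from \eqref{eq:word}. The others follow from Theorem~\ref{thm:source}, Lemma~\ref{lem:closed}, \eqref{eq:exact}, and \eqref{eq:source-Omega}.
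\end{proof}

\subsection{Explicit form of the converse theorems}\label{sec:explicit}

\begin{theorem}\label{thm:orbit-explicit}
A system $\omega$ with $\omega^{(0)}_2=B_z$ is KP integrable if and only if there is $P\in G$ such that $\omega_n=(R_PT_z)_n$ for all $n\ge2$. If in addition all $\omega^{(g)}_1$ are exact, then $P$ can be chosen so that $\omega=R_PT_z$.
\end{theorem}

\begin{theorem}\label{thm:symmetry-explicit}
Let $V$ be a local relation such that $VT_{\zeta^{\rm I}}$ and $VT_{\zeta^{\rm II}}$ are KP integrable systems. Then there are $P\in G$ and a sign, independent of $m$, such that $V_m=\pm V^P_m$ for all $m\ge1$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:fay} and~\ref{sec:rigidity}.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The condition is sufficient by Theorem~\ref{thm:source} and Lemma~\ref{lem:closed}. If $\omega$ is KP integrable, choose the reference function $z$ so that $\omega^{(0)}_2=B_z$, and apply Theorem~\ref{thm:orbit-explicit}, Proposition~\ref{prop:dense}, and \eqref{eq:word}. Exactness is necessary for including $n=1$ by \eqref{eq:exact}.
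\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Clearly (1) implies (2). The relation with the weights $-V^P_m$ is $\iota R_P$, so (2) implies (3) by Theorem~\ref{thm:symmetry-explicit} and Corollary~\ref{cor:RP}. Finally, (3) implies (1) by Theorem~\ref{thm:source} and Lemma~\ref{lem:closed}.
\end{proof}

We also obtain a closed form of the kernel of any KP integrable system. For a single swap of a trivial system this is \cite[Corollary~3.15]{KPxy}.

\begin{corollary}
Let $\omega$ be KP integrable with $\omega^{(0)}_2=B_z$. There are $P\in G$ and a series $\eta=O(\hbar)$ of meromorphic $1$-forms such that
\[
\Omega_1[\omega](w;\bar w)=e^{\int_{\bar w}^w\eta}\;P(\hbar)_wP(-\hbar)_{\bar w}\,\frac1{z-\bar z}.
\]
The poles of each $\omega^{(g)}_n$ lie on divisors of the form $w_i=\mathrm{const}$ or $z_i=z_j$.
\end{corollary}

\begin{proof}
Take $P$ from Theorem~\ref{thm:orbit-explicit} and $\eta=\omega_1-(R_PT_z)_1$. The formula follows from Corollary~\ref{cor:RP} and $\Omega_1[T_z]=\kappa$. The poles are read off from the sum \eqref{eq:graphsum} for $R_PT_z$.
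\end{proof}

\part{Details and proofs}

\section{Computations with the operator of a swap}\label{sec:operator}

\subsection{The relations \texorpdfstring{$R_P$}{RP}}
For every $D\in\cM[\partial]$,
\begin{equation}\label{eq:adjoint}
D_{\bar w}\kappa-D^*_w\kappa\quad\text{has no pole along the diagonal.}
\end{equation}
Indeed, this is clear for $D\in\cM$ and for $D=\partial$, and it passes to products because operators in $w$ commute with operators in $\bar w$.

\begin{proof}[Proof of Lemma~\ref{lem:RP}]
By \eqref{eq:adjoint} and $P(\hbar)P(-\hbar)^*=1$, the weight $V^P_0$ is well defined, and it is $O(\hbar)$. Exchanging $w$ and $\bar w$ gives $V^P_m(-\hbar)=(-1)^{m-1}V^P_m(\hbar)$. It remains to show that $V^P_m=O(\hbar^{m-1})$ for $m\ge1$. Write $\log P=\sum\hbar^kD_k$, so that
\[
P(\hbar)_wP(-\hbar)_{\bar w}=\exp\sum_{k\ge1}\hbar^k\bigl((D_k)_w-(D_k^*)_{\bar w}\bigr).
\]
Use the variables $s=z-\bar z$ and $(z+\bar z)/2$. The $k$-th operator in the exponent has order at most $k+1$. Its coefficient at $\partial_s^{k+1}$ is $f(w)-f(\bar w)=O(s)$, where $f$ is the coefficient of $\partial^{k+1}$ in $D_k$. So it lowers the order of vanishing in $s$ by at most $k$. The function on which it acts in \eqref{eq:VP} is $O(s^{m-1})$, and the claim follows.
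\end{proof}

\subsection{Properties of \texorpdfstring{$P_{x,y}$}{Pxy}}

\begin{lemma}\label{lem:Pxy}
Let $P=P_{x,y}$, $a=1/(x'y')$, $\alpha=x''/x'$, and $\beta=y''/y'$.
\begin{enumerate}
\item The coefficient of $\hbar^k$ in $P$ is $a^k$ times a differential operator whose coefficients are universal differential polynomials in $\alpha,\beta$ over $\Q$.
\item The coefficient of $\hbar$ is $D(x,y)=\frac12W_2(a)-\frac a{24}(\alpha^2+\alpha\beta+\beta^2)$.
\item $[P,x]=\hbar W_1(1/y')P$ and $[P,y]=\hbar PW_1(1/x')$.
\item $P\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the kernel of \eqref{eq:Pxy} as $(2\pi a\hbar)^{-1/2}\sqrt{x'(\chi)/x'(w)}\,e^{-a\Phi/(a\hbar)}$, with $a=a(w)$. The Taylor coefficients at $\chi=w$ of $\sqrt{x'(\chi)/x'(w)}$ and of $a\Phi=\frac12(z(\chi)-z(w))^2+\cdots$ are differential polynomials in $\alpha,\beta$. The integral is therefore a series in $a\hbar$ of the stated form.

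(2) The third and fourth derivatives of $a\Phi$ at $\chi=w$ are
\[
\phi_3=2\alpha+\beta,\qquad\phi_4=3\alpha'+\beta'+3\alpha^2+3\alpha\beta+\beta^2.
\]
With $q=\sqrt{x'}f$, the first correction in the Laplace expansion is
\begin{multline*}
\frac a{\sqrt{x'}}\Bigl(\frac{q''}2-\frac{\phi_3q'}2-\frac{\phi_4q}8+\frac{5\phi_3^2q}{24}\Bigr)\\
=a\Bigl(\frac{f''}2-\frac{\alpha+\beta}2f'+\Bigl(-\frac{\alpha'+\beta'}8+\frac{2\alpha^2+5\alpha\beta+2\beta^2}{24}\Bigr)f\Bigr).
\end{multline*}
This equals $D(x,y)f$, since $a'=-(\alpha+\beta)a$ and $W_2(a)=a\partial^2+a'\partial+a''/4$.

(3) We have $W_1(v)=\sqrt v\,\partial\sqrt v$. The derivatives of $\Phi$ in $z(w)$ and $z(\chi)$ are $-y'(w)(x(\chi)-x(w))$ and $(y(\chi)-y(w))x'(\chi)$. Differentiation under the integral sign gives the first identity, and integration by parts gives the second.

(4) By \eqref{eq:source-Omega} for $\omega=T_z$ and $n=1$, the series $P(\hbar)_wP(-\hbar)_{\bar w}\kappa-\kappa$ has no pole along the diagonal. By \eqref{eq:adjoint}, the same holds for $(P(\hbar)P(-\hbar)^*-1)_w\kappa$. A non-zero operator of order $r$ applied to $\kappa$ gives a pole of order $r+1$, so $P(\hbar)P(-\hbar)^*=1$. Thus $\log P=\sum\hbar^kD_k$ with $D_k^*=(-1)^{k+1}D_k$.

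Suppose that $\ord D_j\le j+1$ for $j<k$. A commutator with $D_j$ then raises the order by at most $j$. So the coefficient of $\hbar^k$ in $PxP^{-1}$ is $[D_k,x]$ plus an operator of order at most $k$. By (3), $PxP^{-1}=x+\hbar W_1(1/y')$. Hence $\ord[D_k,x]\le k$, and $\ord D_k\le k+1$.
\end{proof}

\subsection{Density}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Lemma~\ref{lem:Pxy}(4) and \eqref{eq:inverse}, the products of an even number of operators $P_{x,y}$ form a subgroup $G_0\subset G$. For compact $\Sigma$ we allow only $x,y\in\cM$ here. Let $\fe_k\subset\fg_k$ consist of those $D$ for which $G_0$ contains an element $1+\hbar^kD+O(\hbar^{k+1})$. These are additive groups, and $[\fe_k,\fe_l]\subset\fe_{k+l}$. By successive approximation, it suffices to prove that $\fe_k=\fg_k$ for all $k$.

Since $cD(x,y)=2D(x,2y/c)$ for $c\in\C^\times$, the group $\fe_1$ is the $\C$-linear span of the operators $D(x,y)$. In terms of $u=1/x'$ and $v=1/y'$,
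\[
D(x,y)=\tfrac12W_2(uv)-\tfrac1{24}\Bigl(v\,\frac{(u')^2}u+u'v'+u\,\frac{(v')^2}v\Bigr).
\]
Only one term here is non-linear in $u$. Take a non-constant $t\in\cM$ and the four polynomials
\[
r_1=(t+1)^3,\qquad r_2=-(t-1)^3,\qquad r_3=-6t^2,\qquad r_4=-2,
\]
whose sum is zero. The functions $x_i=\int dt/r_i$ are rational in $t$, and $u_i=r_i/t'$. Therefore
\[
\sum_{i=1}^4D(x_i,y)=-\frac v{24}\sum_{i=1}^4\frac{(u_i')^2}{u_i}=-\frac{vt'}{24}\sum_{i=1}^4\frac{(dr_i/dt)^2}{r_i}=\frac{vt'}4 .
\]
Taking $y=z$, $1/z$, $1/(z-1)$, we see that $\fe_1$ contains $t'$, $z^2t'$, $(z-1)^2t'$, and hence $zt'$, for every $t\in\cM$. Thus it contains $t=(zt)'-zt'$, that is, all operators of order zero.

To get $\fe_1=\fg_1$, it remains to show that the leading coefficients $1/(x'y')$ span $\cM$. If arbitrary $1$-forms are allowed, take $x=z$ and $dy=dz/a$. If $\Sigma$ is compact, then $\cM=\C(z)[t]$ for some non-constant $t$. The functions $1/x'$ with $x=(z-c)^j$, $c\in\C$, $j\in\mathbb Z\setminus\{0\}$, span $\C(z)$. Likewise, the functions $1/y'$ with $y=(t-c)^j$ span $\C(t)/t'$. Their products span $\cM$.

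Now assume that $\fe_k=\fg_k$. The orders of non-zero elements of $\fg_{k+1}$ are $k+2,k,k-2,\dots$. For $r=k+1,k-1,\dots$ with $r\ge1$, the commutator $[W_r(f),z]\in\fe_{k+1}$ has leading term $rf\partial^{r-1}$. Also, $\fe_{k+1}$ contains
\[
[\partial^2,W_{k+1}(zf)]-[W_2(z),W_{k+1}(f)]=(k+3)f\partial^{k+2}+\cdots .
\]
So every possible leading term occurs in $\fe_{k+1}$, and $\fe_{k+1}=\fg_{k+1}$.
\end{proof}

\section{The linearized Fay identity and its implications}\label{sec:fay}

Order the pairs $(g,n)$ as follows: $(h,m)\prec(g,n)$ if $2h-2+m<2g-2+n$, or if these numbers are equal and $m>n$. For $f\in\cM$ put
\begin{align}
\varepsilon_{r,f}(\eta_1,\dots,\eta_r)&=r!\,d\Bigl(f\prod_{j=1}^r\frac{\eta_j}{dz}\Bigr),\notag\\
\Delta^z_n(f)&=\sum_{i=1}^n\varepsilon_{n-1,f}\bigl(B_z(\cdot,w_j)_{j\ne i}\bigr)(w_i)
=(n-1)!\,d_1\cdots d_n\sum_{i=1}^n\frac{f(w_i)}{\prod_{j\ne i}(z_i-z_j)}.\label{eq:Delta}
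\end{align}
We show that $G$ can change $\omega^{(g)}_n$ by any $\Delta^z_n(f)$ without changing the preceding differentials, and that for $n\geq2$ KP integrability allows no other change.

\subsection{The effect of one coordinate}

\begin{lemma}\label{lem:star}
Let $V,\tilde V$ be local relations that are the identity modulo $\hbar$, that is, $V_1^{(0)}=\tilde V_1^{(0)}=\mathrm{id}$. Assume that $\tilde V_m-V_m=\hbar^kv_m+O(\hbar^{k+1})$ for all $m$, where $k\geq1$ and $v_m=0$ for $m>r$. Then for every system $\omega$ we have $(\tilde V\omega)_n-(V\omega)_n=\hbar^k\delta_n+O(\hbar^{k+1})$, where $\delta_n=0$ for $n>r+1$ and
\[
\delta_{r+1}=\sum_{i=1}^{r+1}v_r\bigl(\omega^{(0)}_2(\cdot,w_j)_{j\ne i}\bigr)(w_i).
\]
\end{lemma}

\begin{proof}
In a graph contributing to $\delta_n$, one vertex carries some $v_m$, and all other factors are taken at order $\hbar^0$. So every other vertex has one leg and every multiedge has two legs. The graph is a star with some number $l$ of loops at its center, and $m=n-1+2l\le r$.
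\end{proof}

\begin{lemma}\label{lem:coordinate}
Let $\tilde P$ be obtained from $P\in G$ by adding $f$ to the coordinate $f_{g,n}$. Put $k=2g-2+n$ and $r=n-1$. Then $V^{\tilde P}_m-V^P_m=\hbar^kv_m+O(\hbar^{k+1})$, where $v_r=\varepsilon_{r,f}$ and $v_m=0$ for $m>r$.
\end{lemma}

\begin{proof}
We have $\tilde P=P+\hbar^kD+O(\hbar^{k+1})$ with $D=W_r(f)$. Thus $v_m/dz$ is the restriction to the diagonal of $(D_w+(-1)^{r+1}D_{\bar w})E$, where $E=\kappa\prod_j\int_{\bar w}^w\eta_j$. For $r=m=0$ this gives $v_0=df$.

For $m\ge1$, exchanging $w$ and $\bar w$ multiplies $E$ by $(-1)^{m-1}$, so
\[
v_m=\bigl(1+(-1)^{r+m}\bigr)\,D_wE\big|_{\bar w=w}\,dz.
\]
Here $E=(z-\bar z)^{m-1}\bigl(q(\frac{z+\bar z}2)+O((z-\bar z)^2)\bigr)$ with $q=\prod_j\eta_j/dz$. Hence $v_m$ vanishes for $m=r+1$ by parity, and for $m>r+1$ because $\ord D<m-1$. For $m=r$ we get
$v_r=2\bigl(f\cdot\tfrac{r!}2q'+\tfrac r2f'\cdot(r-1)!\,q\bigr)dz=r!\,d(fq)$.
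\end{proof}

The two lemmas give the triangular formula
\begin{equation}\label{eq:triangular}
(R_PT_z)^{(g)}_n=\Delta^z_n(f_{g,n})+\bigl(\text{terms depending only on $f_{h,m}$ with }(h,m)\prec(g,n)\bigr).
\end{equation}

\subsection{The first difference of two integrable systems}
The next lemma is an analogue, for arbitrary $(g,n)$, of the analysis of $\omega^{(0)}_2$ in \cite[Proposition~B.2]{TT95} and \cite[Section~5]{KPxy}.

\begin{lemma}\label{lem:fay}
Let $\omega,\tilde\omega$ be KP integrable systems with $\omega^{(0)}_2=\tilde\omega^{(0)}_2=B_z$. Let $n\ge2$ and $k=2g-2+n>0$. Assume that $\omega^{(h)}_m=\tilde\omega^{(h)}_m$ for all $(h,m)\prec(g,n)$ with $m\ge2$. Then $\tilde\omega^{(g)}_n-\omega^{(g)}_n=\Delta^z_n(f)$ for some $f\in\cM$.
\end{lemma}

\begin{proof}
We may assume that $\omega_1=\tilde\omega_1=0$. Choose a common regular point $o$ at which $z$ is finite and $dz\ne0$, and shift $z$ so that $z(o)=0$. In the coordinate $z$ both potentials are $O(\hbar)$, and $\tilde F-F=\hbar^k\Psi+O(\hbar^{k+1})$. Assign degree $1$ to each $p_i$. Then $\Psi$ has degree at most $n$. Its part of degree $n$ and the differential $\delta=\tilde\omega^{(g)}_n-\omega^{(g)}_n$ have the same symmetric coefficients:
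\[
\Psi_n=\frac1{n!}\sum_{k_i\geq1} c_{k_1,\dots,k_n}\prod_ip_{k_i},\qquad \delta=d_1\cdots d_n\sum_{k_i\geq1} c_{k_1,\dots,k_n}\prod_iz_i^{k_i}.
\]

Every KP tau function satisfies the three-term Fay identity \cite{Miwa}
\[
\sum_{\rm cyc}(s_1-s_2)s_3\,\tau(p+[s_1]+[s_2])\,\tau(p+[s_3])=0,\qquad [s]=(s,s^2,s^3,\dots),
\]
where the sum is over the cyclic permutations of $s_1,s_2,s_3$. Subtract the identities for $e^{\tilde F}$ and $e^F$ and take the coefficient of $\hbar^k$:
\[
\sum_{\rm cyc}(s_1-s_2)s_3\bigl(\Psi(p+[s_1]+[s_2])+\Psi(p+[s_3])\bigr)=0.
\]
Put $\nabla_i=\sum_ls_i^l\partial_{p_l}$. The part of degree $n-2$ of the expression in the large parentheses is $\nabla_1\nabla_2\Psi_n$ plus terms symmetric in $s_1,s_2,s_3$. The latter drop out, since $\sum_{\rm cyc}(s_1-s_2)s_3=0$. Thus
\[
\sum_{\rm cyc}(s_1-s_2)s_3\nabla_1\nabla_2\Psi_n=0.
\]
For $i,j\ge1$, the coefficient of $s_1^{i+1}s_2^{j+1}s_3$ gives $c_{i,j+1,k_3,\dots,k_n}=c_{i+1,j,k_3,\dots,k_n}$. By symmetry, $c_{k_1,\dots,k_n}=\gamma_{k_1+\dots+k_n}$ depends only on the sum of the indices. Define
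\[
f=\frac1{(n-1)!}\sum_{l\ge n}\gamma_lz^{l+n-1}.
\]
This series converges near $o$, because $\gamma_l=c_{l-n+1,1,\dots,1}$ and $\delta$ is holomorphic there. The sum $\sum_iz_i^{l+n-1}/\prod_{j\ne i}(z_i-z_j)$ is the sum of all monomials of degree $l$, and $d_1\cdots d_n$ kills the monomials that miss a variable. So $\delta=\Delta^z_n(f)$ near $(o,\dots,o)$.

It remains to extend $f$ to $\Sigma$. Fix distinct points $w_2,\dots,w_n$ near $o$, and view $\delta/\prod_i dz_i$ as a meromorphic function of $w_1\in\Sigma$. By \eqref{eq:Delta}, near $o$ it equals $(n-1)!\,\bigl(f\prod_{j\ge2}(z-z_j)^{-2}\bigr)'$ plus a rational function of $z$. Hence the germ
\[
f'-2f\sum_{j=2}^n\frac1{z-z_j}
\]
extends to an element of $\cM$. Move $w_2$ and subtract the two germs. The result is $f$ times a non-zero rational function of $z$, so $f\in\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit-explicit}]
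The condition is sufficient by Corollary~\ref{cor:RP}. Conversely, let $\omega$ be KP integrable. We choose the coordinates of $P$ one at a time, in the order $\prec$. Suppose that those preceding $(g,n)$ are chosen, and set the others to zero for the moment. The resulting system $R_PT_z$ is KP integrable and has exact one-point differentials.

If $n\ge2$, Lemma~\ref{lem:fay} gives $\omega^{(g)}_n-(R_PT_z)^{(g)}_n=\Delta^z_n(f)$ with $f\in\cM$. If $n=1$ and $\omega^{(g)}_1$ is exact, the same holds because $\Delta^z_1(f)=df$. In both cases put $f_{g,n}=f$. By \eqref{eq:triangular}, this matches the differential $(g,n)$ and preserves the preceding ones. If $\omega^{(g)}_1$ is not exact, put $f_{g,1}=0$.
\end{proof}

\section{Rigidity of local relations}\label{sec:rigidity}

For a non-constant $\zeta\in\cM$, any $r$-linear differential operator with meromorphic coefficients can be written as
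\begin{equation}\label{eq:u}
u(\eta_1,\dots,\eta_r)=d\zeta\sum_{l_1,\dots,l_r}c_{l_1,\dots,l_r}\prod_{j=1}^r\partial_\zeta^{l_j}\frac{\eta_j}{d\zeta},\qquad c_{l_1,\dots,l_r}\in\cM.
\end{equation}
Its \emph{order} is the largest value of $l_1+\dots+l_r$ that occurs. We call $u$ \emph{$\zeta$-rational} if all its coefficients in \eqref{eq:u} lie in $\C(\zeta)$.

\begin{lemma}\label{lem:rational}
Let $r\ge1$. If $\sum_{i=0}^ru\bigl(B_\zeta(\cdot,w_j)_{j\ne i}\bigr)(w_i)=0$ on $\Sigma^{r+1}$, then $u$ is $\zeta$-rational.
\end{lemma}

\begin{proof}
Write $\zeta_i=\zeta(w_i)$ and fix generic $w_1,\dots,w_r$. The terms with $i\ge1$ are rational $1$-forms in $\zeta_0$, hence so is the term with $i=0$. That is,
\[
\sum_{l_1,\dots,l_r}c_{l_1,\dots,l_r}(w_0)\prod_{j=1}^r\frac{(-1)^{l_j}(l_j+1)!}{(\zeta_0-\zeta_j)^{l_j+2}}\in\C(\zeta_0).
\]
Let $\nu$ be the order of $u$, and let each $w_j$ run independently through $\nu+1$ generic points. We obtain a linear system over $\C(\zeta_0)$ for the coefficients. Up to non-zero row and column factors, its matrix is a tensor product of Vandermonde matrices in the quantities $(\zeta_0-\zeta_j)^{-1}$. So it is invertible.
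\end{proof}

\begin{lemma}\label{lem:two}
Let $v$ be a symmetric $r$-linear differential operator, $r\ge1$. Assume that for each $\zeta\in\{\zeta^{\rm I},\zeta^{\rm II}\}$ there is $\varphi\in\cM$ such that $v-\varepsilon_{r,\varphi}$ is $\zeta$-rational. Then $v=\varepsilon_{r,f}$ with $f\in\cM$, or $r=1$ and $v=\varepsilon_{1,f}+c\cdot\mathrm{id}$ with $f\in\cM$, $c\in\C$.
\end{lemma}

\begin{proof}
If $v$ has order $1$, then by symmetry it has the same first-order part as some $\varepsilon_{r,f}$. Subtracting the latter, we may assume that $v=0$ or that $v$ has order $\nu\ne1$. Consider the second case.

For either $\zeta$, the coefficients of order $\nu$ of $v$ in the form \eqref{eq:u} lie in $\C(\zeta)$. For $\nu\ge2$ this holds because $\varepsilon_{r,\varphi}$ has order at most $1$. For $\nu=0$, the first-order part of $v-\varepsilon_{r,\varphi}$ shows that $\varphi(\zeta')^r\in\C(\zeta)$. Then $\varepsilon_{r,\varphi}$ is $\zeta$-rational, and hence so is $v$.

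A non-zero coefficient of order $\nu$ defines a tensor $c\,dz^{-e}$, with $e=r+\nu-1$, that is independent of the coordinate. We have shown that it is the pull-back of a rational tensor under both functions \eqref{eq:tests}. Therefore $c\in\C(z)$, and the tensor is invariant under $z\mapsto-z$, $z\mapsto1-z$, and $z\mapsto1/z$. The first two maps compose to $z\mapsto z+1$, so $c$ is constant. The third then forces $e=0$. Thus $r=1$, $\nu=0$, and $v=c\cdot\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry-explicit}]
Let $\zeta$ be either of the functions \eqref{eq:tests}. We have $(VT_\zeta)^{(0)}_2=(V^{(0)}_1\otimes V^{(0)}_1)B_\zeta$. If $V^{(0)}_1$ has order $\nu$ and leading coefficient $c$, the leading singularity of this bidifferential is $(-1)^\nu(2\nu+1)!\,c^2(z_1-z_2)^{-2\nu-2}dz_1dz_2$. Since $VT_\zeta$ is a system, $V^{(0)}_1=\pm\mathrm{id}$. Changing the sign of all weights replaces $V\omega$ by $\iota V\omega$, and $\iota$ preserves KP integrability by Corollary~\ref{cor:RP}. So we may assume that $V^{(0)}_1=\mathrm{id}$.

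We construct $P$ by successive approximation, starting from $P=1$. Suppose that $V_m-V^P_m=\hbar^kv_m+O(\hbar^{k+1})$ for all $m\ge1$, where $k\geq1$ and not all $v_m$ vanish. Let $r\ge1$ be the largest index with $v_r\ne0$. By \eqref{eq:weights}, $k=2g-1+r$ for some $g\ge0$. For this step we may replace $V_0$ by $V^P_0$, since $V_0$ does not affect KP integrability.

The systems $VT_\zeta$ and $R_PT_\zeta$ are both KP integrable. Apply Lemma~\ref{lem:star}, and then Lemma~\ref{lem:fay} with $\zeta$ in place of $z$. We get, for some $f_\zeta\in\cM$,
\begin{equation}\label{eq:rigid}
\sum_{i=0}^rv_r\bigl(B_\zeta(\cdot,w_j)_{j\ne i}\bigr)(w_i)=\Delta^\zeta_{r+1}(f_\zeta)
=\sum_{i=0}^r\varepsilon_{r,\varphi}\bigl(B_\zeta(\cdot,w_j)_{j\ne i}\bigr)(w_i),
\end{equation}
where $\varphi=f_\zeta/(\zeta')^r$. By Lemma~\ref{lem:rational}, $v_r-\varepsilon_{r,\varphi}$ is $\zeta$-rational, so Lemma~\ref{lem:two} applies to $v_r$. If $r=1$ and $v_1=\varepsilon_{1,f}+c\cdot\mathrm{id}$, then \eqref{eq:rigid} reads $2cB_\zeta=\Delta^\zeta_2(f_\zeta-f\zeta')$. The right-hand side has no pole along the diagonal, so $c=0$.

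Thus $v_r=\varepsilon_{r,f}$ in all cases. By Lemma~\ref{lem:coordinate}, adding $f$ to the coordinate $f_{g,r+1}$ removes $v_r$ and keeps $v_m=0$ for $m>r$. After finitely many such steps $k$ increases. The resulting sequence of operators converges $\hbar$-adically to the required $P\in G$.
\end{proof}

\section{Counting the swaps}\label{sec:count}

Since $\iota T_z=T_z$, formula \eqref{eq:word} shows that the images of $T_z$ under $L$ swaps are exactly the systems $R_{P_1\cdots P_L}T_z$ with $P_j=P_{x_j,y_j}$. Swaps preserve $\omega^{(0)}_2$, so $T_z$ is the only trivial system from which a system with $\omega^{(0)}_2=B_z$ can be reached.

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound and of the last assertion of Theorem~\ref{thm:count}]
For $\omega=R_PT_z$ and $2g-2+n>0$, put $c_{g,n}=\omega^{(g)}_n(w,\dots,w)/dz^n$. Each graph in \eqref{eq:graphsum} contributes products of derivatives of the coordinates of $P$ at the points $w_i$, multiplied by rational functions of the differences $z_i-z_j$. We can compute $c_{g,n}$ by substituting $z_i=z+i\epsilon$ for $i=1,\dots,n$ and taking the constant term in $\epsilon$. So $c_{g,n}$ is a universal differential polynomial in the coordinates. By \eqref{eq:Delta} and \eqref{eq:triangular},
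\[
c_{g,n}=\frac{(n-1)!}{(2n-1)!}\,\partial^{2n-1}f_{g,n}+\bigl(\text{a differential polynomial in the preceding coordinates}\bigr).
\]
Choosing the $f_{g,n}$ in $\C[z]$, we can therefore make the $c_{g,n}$ equal to any prescribed polynomials in $z$.

Now let $P=P_1\cdots P_L$. By Lemma~\ref{lem:Pxy}(1), each $c_{g,n}$ is a universal differential Laurent polynomial in the $2L$ functions $x_j',y_j'$. Take any set $I$ of more than $2L$ pairs $(g,n)$. The derivatives of order less than $M$ of the $c_{g,n}$ with $(g,n)\in I$ are $|I|M$ Laurent polynomials in $2L(M+M_0)$ variables, where $M_0$ does not depend on $M$. For large $M$ they are algebraically dependent. So these $c_{g,n}$ satisfy a non-trivial algebraic differential equation that does not depend on $x_j,y_j$. Taking a product, we get one such equation $\mathcal R_{I,L}=0$ valid for all words of length at most $L$.

Some tuple of polynomials violates $\mathcal R_{I,L}=0$, and then it does so on every disc. If $2L<d_N$, take for $I$ the set of all pairs with $0<2g-2+n\le N$. The corresponding KP integrable system shows that $s(N)>L$. Finally, choose pairwise disjoint sets $I_L$, $L\ge0$, of $2L+1$ pairs with $n\ge2$, and prescribe polynomials that violate all the equations $\mathcal R_{I_L,L}=0$. This gives the last assertion.
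\end{proof}

\subsection{Variation of a swap}
For the upper bound we construct a short word that equals the identity and has a surjective linearization.

\begin{lemma}\label{lem:variation}
Let $P=P_{x,y}$, $a=1/(x'y')$, and let $C$ be a function. The first variations of $P$ are
\begin{align*}
\hbar\,\delta P&=[P,C]-\hbar PW_1(aC')&&\text{for }\delta x=C'/y',\ \delta y=0,\\
\hbar\,\delta P&=-[P,C]+\hbar W_1(aC')P&&\text{for }\delta x=0,\ \delta y=C'/x'.
\end{align*}
\end{lemma}

\begin{proof}
For $\delta x=\varphi=C'/y'$, integration by parts gives $\delta\Phi=(y(\chi)-y(w))\varphi(\chi)-C(\chi)+C(w)$. For $\delta y=\psi=C'/x'$ we have $\delta\Phi=C(\chi)-C(w)-\psi(w)(x(\chi)-x(w))$. Adding the variation of the square root in \eqref{eq:Pxy}, we find that $\hbar\,\delta P$ equals, respectively,
\[
[P,C]-[P,y]\varphi+\hbar P\frac{\varphi'}{2x'}\qquad\text{and}\qquad-[P,C]+\psi[P,x]+\hbar\frac{\psi'}{2y'}P.
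\]
Now apply Lemma~\ref{lem:Pxy}(3).
\end{proof}

If $a,\alpha,\beta$ are constant, then $P_{x,y}=\pi(\partial)$ has constant coefficients. In this case put $\xi=\hbar\partial$ and $\rho=\pi(\partial+1)/\pi(\partial-1)$. We use the following \emph{basic} pairs, where $s$ is a non-zero integer and $\theta=(1+\xi)^2-\hbar^2/4$:
\begin{equation}\label{eq:basic}
\begin{array}{c|ccc}
(x,y)&(z,\,2z/s)&(e^z,\,-e^{-z})&(-e^{-z},\,-e^z)\\\hline
a&s/2&1&-1\\
\rho&e^{s\xi}&\theta&\theta^{-1}
\end{array}
\end{equation}
For the first pair, \eqref{eq:Pxy} gives $\pi=e^{s\hbar\partial^2/4}$. For the second, Lemma~\ref{lem:Pxy}(3) gives $\pi(\partial+1)/\pi(\partial)=1+\xi+\hbar/2$, so $\rho=(1+\xi+\hbar/2)(1+\xi-\hbar/2)$. The third operator is inverse to the second by \eqref{eq:inverse}.

For a series $q(\xi,\hbar^2)$ put $\langle q\rangle=\hbar^{-1}e^z\,q(\hbar\partial,\hbar^2)\,e^z$. Then
\begin{equation}\label{eq:symbols}
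\langle\xi^{n-1}\hbar^{2g}\rangle=\hbar^{2g-2+n}W_{n-1}(e^{2z}),\qquad \pi(\partial)\langle q\rangle\pi(\partial)^{-1}=\langle\rho q\rangle.
\end{equation}
For a basic pair and $C=e^{2z}$, the two variations of Lemma~\ref{lem:variation} become
\begin{equation}\label{eq:tangent}
\delta P\,P^{-1}=\langle\rho(1-2a\xi)-1\rangle,\qquad \delta P\,P^{-1}=\langle1+2a\xi-\rho\rangle.
\end{equation}
In these variations, $\delta x'/x'$ and $\delta y'/y'$ are constant multiples of $e^{2z}$.

\subsection{An interpolation lemma}
Let $\cA$ be the quotient of $\C[\xi,\hbar^2]$ by the monomials of total degree greater than $N+1$ in $\xi$ and $\hbar$. Let $\cA_+$ be the span of the monomials of degree at least $2$. These are the $d_N$ monomials $\xi^{n-1}\hbar^{2g}$ with $0<2g-2+n\le N$, and $\cA=\C\oplus\C\xi\oplus\cA_+$.

\begin{lemma}\label{lem:walk}
There are $L\le d_N/2+3$ basic pairs such that $P_1\cdots P_L=1$ and the elements $\Pi_j,\xi\Pi_j$, $0\le j\le L$, span $\cA$, where $\Pi_j=\rho_1\cdots\rho_j$.
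\end{lemma}

\begin{proof}
Put $m=\lfloor(N+1)/2\rfloor$ and $\ell_i=N+2-2i$. Then $\cA=\bigoplus_{i=0}^m\hbar^{2i}\,\C[\xi]/(\xi^{\ell_i})$. Let $\cA_i$ be the sum of the summands with index at most $i$, and let $\cA_{-1}=0$. Let $\cE_b$ be the span of $e^{s\xi}$ and $\xi e^{s\xi}$ for $s=0,\dots,b-1$. It is the solution space of a linear differential equation of order $2b$ with constant coefficients. So it contains series with each order of vanishing $0,\dots,2b-1$ at $\xi=0$. For any series $E(\xi)$,
\begin{equation}\label{eq:top}
E\theta^i\equiv(-\hbar^2/4)^iE\pmod{\cA_{i-1}}.
\end{equation}
We first find $b_0\ge\dots\ge b_m\ge1$ such that the spaces $\cE_{b_i}\theta^i$ span $\cA$.

If $N$ is even, take $b_i=\ell_i/2$. The claim follows from \eqref{eq:top} by induction on $i$.

If $N$ is odd, take $b_i=b_{i+1}=m-i$ for each even $i<m$, and take $b_m=1$ if $m$ is even. Let $i<m$ be even, put $b=m-i$, and suppose that $\cA_{i-1}$ is already spanned. We have $\ell_i=2b+1$ and $\ell_{i+1}=2b-1$. By \eqref{eq:top}, $\cE_b\theta^i$ provides the orders of vanishing $0,\dots,2b-1$ in $\cA_i/\cA_{i-1}$. Take $E\in\cE_b$ vanishing to order exactly $2b-1$. Then $\hbar^{2i+2}E=0$ in $\cA$, so
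\[
E\theta^{i+1}-(i+1)E\theta^i\equiv(i+1)(-\hbar^2/4)^i(2\xi+\xi^2)E\pmod{\cA_{i-1}}.
\]
This provides the missing order $2b$, so $\cA_i$ is spanned. By \eqref{eq:top}, $\cE_b\theta^{i+1}$ spans $\cA_{i+1}/\cA_i$. If $m$ is even, $\theta^m$ spans the last quotient.

Now raise to $2$ each $b_i$ that equals $1$, and put $L=\sum_ib_i$. Using $\dim\cA=d_N+2$, we find
\[
L=\begin{cases}d_N/2+2,&N\text{ even},\\ d_N/2+5/2,&N\text{ odd and }m\text{ even},\\ d_N/2+3,&N\text{ and }m\text{ odd}.\end{cases}
\]
There is a closed walk that visits each of the $L$ points $(i,s)$, $0\le i\le m$, $0\le s<b_i$, exactly once, and whose steps either change $s$ alone or change $i$ alone by $\pm1$. Start at $(0,0)$ and go up to $(m,0)$. Then, for $i=m,\dots,0$, pass through all points of level $i$ with $s\ne0$, stepping down after each level $i>0$. This is possible because $b_{i-1}\ge b_i\ge2$. At the end return to $(0,0)$.

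Assign to each step the pair in \eqref{eq:basic} whose $\rho$ is the corresponding ratio of the elements $e^{s\xi}\theta^i$. Then the $\Pi_j$ run through all these elements. The operators $P_j$ commute and the walk is closed, so their product is $1$.
\end{proof}

\subsection{The upper bound}
We need Seidenberg's embedding theorem, in the following special case of \cite[Theorem~1]{PPR}. \emph{Let $K$ be a differential field of meromorphic functions on a domain $U\subset\C$, finitely generated over $\Q$ as a differential field. Let $K'$ be a finitely generated differential field extension of $K$. Then $K'$ embeds over $K$, as a differential field, into the field of meromorphic functions on some subdomain of $U$.}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:count}]
Let $\omega$ be KP integrable, with $\omega^{(0)}_2=B_z$. In the given open set choose a disc $U$ on which $z$ is a coordinate and the $\omega^{(g)}_1$ with $2g-1\le N$ are holomorphic, hence exact. Replace the other $\omega^{(g)}_1$ by zero. By Theorem~\ref{thm:orbit-explicit} applied on $U$, we have $\omega=R_PT_z$. After shrinking $U$, the coordinates $f_{g,n}$ of $P$ with $2g-2+n\le N$ are holomorphic. It suffices to find, on a smaller disc, a word of length $L\le d_N/2+3$ with the same $d_N$ coordinates.

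\emph{Linearization.} Take the word of Lemma~\ref{lem:walk}, and multiply $x_j'$ by $1+\mu_j$ and $y_j'$ by $1+\mu_{L+j}$. Let $\cF(\mu)$ be the vector of the first $d_N$ coordinates of the new product. By Lemma~\ref{lem:Pxy}(1), its components are differential polynomials over $\Q$ in the $\mu_j$ and $(1+\mu_j)^{-1}$. We have $\cF(0)=0$. The linear part of $\cF$ is $J(\partial)\mu$, where $J$ is a $d_N\times2L$ matrix of polynomials with constant coefficients.

Identify $\C^{d_N}$ with $\cA_+$. Since the word equals $1$, the variation of its logarithm is
\[
\sum_{j=1}^L(P_1\cdots P_{j-1})\,\delta P_jP_j^{-1}\,(P_1\cdots P_{j-1})^{-1}.
\]
On multiples of $e^{2z}$ the operator $J(\partial)$ acts as $J(2)$. So by \eqref{eq:symbols} and \eqref{eq:tangent}, the image of $J(2)$ contains the elements
\[
\Pi_j(1-2a_j\xi)-\Pi_{j-1},\qquad\Pi_{j-1}(1+2a_j\xi)-\Pi_j,\qquad j=1,\dots,L.
\]
As $a_j\ne0$, induction on $j$ shows that the span of these elements, $1$, and $\xi$ contains all $\Pi_j$ and $\xi\Pi_j$. It is therefore all of $\cA$, and the image of $J(2)$ is all of $\cA_+$. Thus $J$ has a non-zero minor of size $d_N$. A non-zero scalar operator with constant coefficients is surjective on holomorphic functions on $U$. By Cramer's rule, $J(\partial)\colon\mathcal O(U)^{2L}\to\mathcal O(U)^{d_N}$ is surjective.

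\emph{A formal solution.} Let $t$ be a formal variable with $\partial t=0$. The equation
\[
\cF(\mu)=\bigl(t^{2g-2+n}f_{g,n}\bigr)_{0<2g-2+n\le N}
\]
has a solution $\mu\in t\,\mathcal O(U)[[t]]^{2L}$. Indeed, its coefficient of $t^l$ expresses $J(\partial)[t^l]\mu$ through the $f_{g,n}$ and the earlier coefficients of $\mu$. By Lemma~\ref{lem:Pxy}(1), multiplying all $y_j'$ by $t$ divides the $(g,n)$ component of $\cF$ by $t^{2g-2+n}$. Put $\tilde\mu_j=\mu_j$ and $1+\tilde\mu_{L+j}=t(1+\mu_{L+j})$ for $1\le j\le L$. Then $\cF(\tilde\mu)=(f_{g,n})$ holds in the differential field of Laurent series in $t$ with coefficients meromorphic on $U$, and all $1+\tilde\mu_j$ are non-zero.

\emph{An analytic solution.} The last equation no longer involves $t$. Apply Seidenberg's theorem to the differential field $K$ generated over $\Q$ by the $d_N$ functions $f_{g,n}$ and to its extension $K'$ generated by $\tilde\mu$. We obtain a meromorphic solution of the same equation on a subdomain of $U$, with all $1+\tilde\mu_j\not\equiv0$. On a smaller disc the resulting forms $dx_j,dy_j$ are holomorphic, and we take their primitives. Then $P_{x_1,y_1}\cdots P_{x_L,y_L}\equiv P$ modulo $\hbar^{N+1}$, as required.
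\end{proof}

\end{document}
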